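\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\signc}{sign_{\mathbb C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\newcommand{\bs}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,\,#2\rangle}
\newcommand{\Id}{{\bf I}}
\newcommand{\Sn}{\bb S^{n-1}}
\newcommand{\Av}{\mathsf M}
\newcommand{\Ex}{\mathsf E}
\newcommand{\vx}{{\bs x}}
\newcommand{\vu}{{\bs u}}
\newcommand{\vy}{{\bs y}}
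\newcommand{\vz}{{\bs z}}
\newcommand{\vg}{{\bs g}}
\newcommand{\vxi}{{\bs \xi}}
\newcommand{\veps}{{\bs \epsilon}}
\newcommand{\mA}{{\bs A}}
\newcommand{\mV}{{\bs V}}
\newcommand{\mW}{{\bs W}}
\newcommand{\mR}{{\bs R}}
\newcommand{\mP}{{\bs P}}
\newcommand{\mQ}{{\bs Q}}
\newcommand{\mS}{{\bs S}}
\newcommand{\mC}{{\bs C}}
\newcommand{\mG}{{\bs \Gamma}}
\newcommand{\mPhi}{{\bs \Phi}}
\newcommand{\mPsi}{{\bs \Psi}}

\title{Phase-only compressive sensing\\ with structured Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacques and Feuillen proved that the direction of a low-complexity signal can be recovered exactly from the phases of its measurements by a matrix with independent complex Gaussian entries. They asked whether their restricted isometry theorem extends to structured matrices, such as partial Gaussian circulant matrices. We extend it, uniformly over the signals, to every jointly Gaussian matrix with standard rows, under a chaining condition that accounts for the dependence between the rows. In particular, the phases of any prescribed set of $O(s\log^2(2s)\log^2 n)$ samples of a Gaussian random convolution allow exact, stable and robust recovery of all $s$-sparse directions in $\bb R^n$. If the samples are selected at random, the optimal number $O(s\log(en/s))$ suffices for all $s\le cn/\log^4n$. For partial Fourier matrices the property fails. The proofs rest on a uniform law of large numbers for non-linear functions of dependent Gaussian measurements, which also removes a square-root restriction on the sparsity from known results on linear and one-bit sensing by random convolution.
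\end{abstract}

\section{Introduction}
\label{sec:intro}

It has been known since the work of Hayes, Lim and Oppenheim~\cite{HLO,OL} that the Fourier phase of a signal often determines that signal up to a scale factor. Boufounos~\cite{Bou} brought this question to compressive sensing (CS). In \emph{phase-only} CS (PO-CS), one keeps only the phases $\vz$ of a few complex measurements $\mA\vx$ of a sparse signal $\vx$, and his experiments suggested that the direction of $\vx$ can still be found exactly. Jacques and Feuillen~\cite{JF} proved this. They built from $\mA$ and $\vz$ a real matrix $\mA_\vz$ that turns PO-CS into a linear problem. Their main theorem states that, for a fixed signal and a matrix $\mA$ with i.i.d.\ complex Gaussian entries, $\mA_\vz$ has the restricted isometry property (RIP) with high probability.

The i.i.d.\ case is now well understood. Chen and Ng~\cite{CN} made the guarantee uniform over sparse vectors and low-rank matrices, and treated complex signals. Chen, Ng and Scarlett~\cite{CNS} obtained uniformity over arbitrary sets, instance optimality, and robustness to several kinds of noise. Chen, Lai and Maleki~\cite{CLM} located the phase transition. These results, like all the exact recovery guarantees for PO-CS that we know of, assume i.i.d.\ Gaussian entries. Such matrices have no fast multiplication and describe few physical devices. For this reason, \cite[Sec.~7]{JF} singles out the extension to structured matrices as a critical open question, and names two candidates: partial Fourier matrices and partial Gaussian circulant matrices.

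This paper makes two main contributions. First, we prove the RIP of $\mA_\vz$ without any independence between the measurements (Thm~\ref{thm:main}). We only need the matrix to be jointly Gaussian with standard rows. The result is uniform over an arbitrary set of signals, and tolerates noise both before and after the phase is taken. For a partial Gaussian circulant matrix with an \emph{arbitrary} set of $m$ rows, it gives instance optimal recovery of order $s$ as soon as
\[
m\ge Cs\log^2(2s)\log^2n.
\]
This is the condition that Krahmer, Mendelson and Rauhut~\cite{KMR} obtained for \emph{linear} measurements by the same matrix. We also observe that for partial Fourier matrices the RIP of $\mA_\vz$ fails for every sparse signal (Prop.~\ref{prop:fourier}). Both cases named in~\cite{JF} are thus decided.

Second, when the rows of the circulant matrix are selected at random, we show that $Cs\log(en/s)$ phases suffice for all $s\le cn/\log^4n$ (Thm~\ref{thm:optimal}). This is the order reached in~\cite{CNS} with i.i.d.\ entries, and it is necessary for stable recovery even from linear measurements~\cite[Ch.~11]{FR}. For linear measurements by random convolution, Mendelson, Rauhut and Ward~\cite{MRW} reached this order for $s\le c\sqrt{n/\log n}$, and left open whether their additional logarithmic factors are needed for larger $s$. A restriction of the same size appears in the $(\ell_1,\ell_2)$-RIP proved by Dirksen, Jung and Rauhut~\cite{DJR} for one-bit CS. For Gaussian generators, we remove both (Cor.~\ref{cor:l1}).

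The generality has a price. The number of measurements in Thm~\ref{thm:main} grows like $\delta^{-8}$ with the RIP constant $\delta$, against $\delta^{-2}$ in the non-uniform i.i.d.\ result of~\cite{JF}. This only affects absolute constants in the recovery guarantees, where $\delta$ is fixed. For sparse signals and randomly selected rows we get back the factor $\delta^{-2}$, provided $n$ is large enough (Thm~\ref{thm:delta2}).

The proof in~\cite{JF} uses the independence of $\mA\vx$ and $\mA\vu$ for orthogonal $\vx$ and $\vu$, which is lost here. A union bound over a net does not replace it. For a random convolution, the concentration available for a single $s$-sparse vector is only of order $\exp(-cm/s)$, and this leads to $m\gtrsim s^2$. We prove instead a non-linear counterpart of the chaos bound of~\cite{KMR} (Thm~\ref{thm:average}), by revealing the underlying Gaussian vector along nested subspaces that follow a generic chaining.

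The closest argument we know is due to Cherapanamjeri and Nelson~\cite{ChN}. They control Lipschitz averages of stacked, complete randomized Hadamard transforms by conditioning successively on the Gaussian variables attached to the level sets of the signal. We borrow this idea of successive conditioning. The use of coarse approximations for large components also recalls the analysis of subsampled Fourier matrices in~\cite{Bourgain,HR}. What we add is a splitting that applies to any family of matrices (Lemma~\ref{lem:split}), with no common singular vectors, and that costs no logarithmic factor beyond the chaining functional.

Sec.~\ref{sec:prelim} describes the matrix model. Sec.~\ref{sec:pocs} states the restricted isometry results and Sec.~\ref{sec:recovery} the recovery guarantees. The longer proofs are gathered in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusion} lists open questions.

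\paragraph*{Notations and conventions:} The letters $C,c>0$ denote absolute constants that may vary between occurrences, and $n\ge3$. Vectors and matrices are in bold, and $[d]=\{1,\dots,d\}$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\bs e_j$ for the canonical vectors, and $\scp{\bs a}{\bs b}=\sum_ia_i^*b_i$. We identify $\bb C^d$ with $\bb R^{2d}$ when convenient. The law $\cl N_{\bb C}^d(0,2)$ is that of a vector of $\bb C^d$ whose $2d$ real coordinates are i.i.d.\ $\cl N(0,1)$. The map $\signc a=a/|a|$, with $\signc0=0$, acts componentwise. The set of $s$-sparse vectors of $\bb R^n$ is $\Sigma^n_s$, and
\[
\cl S_s:=\Sigma^n_s\cap\Sn,\qquad \cl B_s:=\{\vu\in\Sn:\|\vu\|_1\le\sqrt s\},\qquad \sigma_s(\vx):=\min_{\vu\in\Sigma^n_s}\frac{\|\vx-\vu\|_1}{\sqrt s}.
\]
Finally, $w(\cl T)$ is the Gaussian mean width of $\cl T$, and $\kappa:=\sqrt{\pi/2}$.

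\section{Preliminaries}
\label{sec:prelim}

A matrix $\bs B$ satisfies the RIP$(\cl K,\delta)$ over a cone $\cl K\subset\bb R^n$ if $|\|\bs B\vu\|^2-1|\le\delta$ for all $\vu\in\cl K\cap\Sn$. If a real matrix $\bs B$ satisfies the RIP$(\Sigma^n_{2s},1/3)$ and $\|\bs B\vx-\vy\|\le\varepsilon$, then every minimizer $\hat\vx$ of $\|\vu\|_1$ subject to $\|\bs B\vu-\vy\|\le\varepsilon$ obeys~\cite[Thm~2.1]{CZ}
\begin{equation}
\label{eq:bpdn}
\|\hat\vx-\vx\|\le C(\sigma_s(\vx)+\varepsilon).
\end{equation}

We measure complexity with Talagrand's functional. Let $\cl T$ be a bounded subset of a normed space. A nested sequence of partitions $(\cl A_k)_{k\ge0}$ of $\cl T$ is \emph{admissible} if $|\cl A_0|=1$ and $|\cl A_k|\le2^{2^k}$. With $\Delta_k(v)$ the diameter of the cell of $\cl A_k$ containing $v$,
\[
\gamma_2(\cl T):=\inf_{(\cl A_k)}\ \sup_{v\in\cl T}\ \sum_{k\ge0}2^{k/2}\Delta_k(v).
\]
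We need two classical bounds~\cite[Ch.~2]{Tal}. If $N(\cl T,r)$ is the least number of balls of radius $r$ covering $\cl T$, and if $\cl T_k$ are subsets of the ambient space with $|\cl T_0|=1$ and $|\cl T_k|\le2^{2^k}$, then
\begin{equation}
\label{eq:gamma-bounds}
\gamma_2(\cl T)\le C\int_0^\infty\!\sqrt{\log N(\cl T,r)}\,{\rm d}r,\qquad
\gamma_2(\cl T)\le C\sup_{v\in\cl T}\sum_{k\ge0}2^{k/2}\dist(v,\cl T_k).
\end{equation}
Sets of matrices are always equipped with the operator norm.

\begin{definition}
A random matrix $\mPhi\in\bb C^{m\times n}$ is \emph{row-isotropic Gaussian} (RIG) if the real and imaginary parts of its entries are jointly Gaussian and each of its rows has the law $\cl N^n_{\bb C}(0,2)$.
\end{definition}

For such a matrix we can write $\mPhi\vu=\mV_\vu\,\vg$ for all $\vu\in\bb R^n$, where $\vg$ is a standard Gaussian vector of $\bb R^N$, $N\le2mn$, and $\mV_\vu\in\bb R^{2m\times N}$ is deterministic and linear in $\vu$. The dependence between the rows is measured by the deterministic norm
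\[
\|\vu\|_\mPhi:=\|\mV_\vu\|\ \ge\ \|\vu\|,
\]
whose square is the largest eigenvalue of the covariance of $\mPhi\vu\in\bb R^{2m}$. For $\cl T\subset\Sn$ we set
\[
d_\mPhi(\cl T):=\sup_{\vu\in\cl T}\|\vu\|_\mPhi,\qquad
\gamma_\mPhi(\cl T):=\gamma_2(\cl T,\|\cdot\|_\mPhi)+d_\mPhi(\cl T),\qquad
\mu:=\max_{j\in[n]}\|\bs e_j\|_\mPhi.
\]
Here are three examples.
\begin{enumerate}
\item If the entries are i.i.d., then $\|\cdot\|_\mPhi=\|\cdot\|$, and $\gamma_\mPhi(\cl T)\le C(1+w(\cl T))$ by the majorizing measure theorem~\cite{Tal}.
\item The \emph{partial Gaussian circulant matrix} has entries $\zeta_{i-j\bmod n}$ for $i\in\Omega$ and $j\in[n]$, where $\bs\zeta\sim\cl N^n_{\bb C}(0,2)$ and $\Omega\subset[n]$ is any fixed set. It is RIG with $\mu=1$. The same holds for every array of i.i.d.\ $\cl N_{\bb C}(0,2)$ symbols in which no symbol is repeated within a row or a column. This covers Toeplitz and Hankel matrices, and convolutions on any finite group.
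\item Let $\bs F_\Omega$ consist of distinct rows of the unnormalized Fourier matrix, and let $\bs U$ be real orthogonal. The masked Fourier matrix $\bs F_\Omega\diag(\bs\zeta)\bs U$ is RIG with $\mu\le\sqrt n\max_{k,j}|U_{kj}|$. For the cosine basis, $\mu\le\sqrt2$.
\end{enumerate}

For sparse vectors, $\gamma_\mPhi$ is controlled by $\mu$ alone. The argument is standard (compare~\cite[Sec.~4]{KMR}) and is recalled in Sec.~\ref{sec:aux}.

\begin{lemma}
\label{lem:entropy}
If $\mPhi$ is RIG, $m\le n$ and $s\in[n]$, then $d_\mPhi(\cl S_s)\le d_\mPhi(\cl B_s)\le\mu\sqrt s$, and
\[
\gamma_\mPhi^2(\cl S_s)\le C\mu^2s\log^2(2s)\log^2n,\qquad \gamma^2_\mPhi(\cl B_s)\le C\mu^2s\log^4n.
\]
\end{lemma}

Linear CS with these matrices relies on the following result, which we also use.

\begin{theorem}[{From~\cite[Thm~3.1]{KMR}}]
\label{thm:kmr}
Let $\cl M$ be a bounded set of real matrices with $N$ columns, with radii $d_F$ and $d_{\rm op}$ in the Frobenius and operator norms. Given $t\ge0$, let $\Lambda:=\gamma_2(\cl M)+(1+t)d_{\rm op}$. With probability at least $1-2e^{-t^2}$,
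\[
\sup_{\bs M\in\cl M}\big|\|\bs M\vg\|^2-\|\bs M\|_F^2\big|\le C\Lambda(\Lambda+d_F).
\]
\end{theorem}

Take $\cl M=\{\mV_\vu:\vu\in\cl T\}$ and $0<\eta<1$. If $m\ge C\eta^{-2}\gamma^2_\mPhi(\cl T)$, then with probability at least $1-2\exp(-c\eta^2m/d^2_\mPhi(\cl T))$ the matrix $\mA:=\mPhi/\sqrt m$ satisfies
\begin{equation}
\label{eq:linear-rip}
\big|\|\mA\vu\|^2-2\big|\le\eta,\quad\forall\vu\in\cl T.
\end{equation}

Some of our statements concern the sampling model of~\cite{MRW,DJR}.

\begin{definition}
\label{def:random-rows}
In the \emph{random row model}, $\mPsi\in\bb C^{n\times n}$ is RIG with $\mu=1$ (for instance, a complete Gaussian circulant matrix) and $0<\bar m\le n$. Each row of $\mPsi$ is kept with probability $\bar m/n$, independently of $\mPsi$ and of the other choices. The $m$ rows that are kept form $\mPhi$, and $\mA=\mPhi/\sqrt m$.
\end{definition}

\section{Phase-only Sensing with Dependent Rows}
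\label{sec:pocs}

We observe a signal $\vx\in\Sn$ through
\begin{equation}
\label{eq:model}
\vz=\signc(\mA\vx+\vxi)+\veps,
\end{equation}
where the perturbations $\vxi,\veps\in\bb C^m$ may depend on $\mA$ and $\vx$. Let us recall the linearization of~\cite{JF}. For $\bs v,\vy\in\bb C^m$, set
\[
\cl L_{\bs v}(\vy):=\Big(\frac{\Re\scp{\bs v}{\vy}}{\kappa\sqrt m},\ \frac{\Im\scp{\bs v}{\vy}}{\kappa\sqrt m},\ \Im(v_1^*y_1),\ \dots,\ \Im(v_m^*y_m)\Big)^\top,
\]
and define $\mA_{\bs v}\in\bb R^{(m+2)\times n}$ by $\mA_{\bs v}\vu:=\cl L_{\bs v}(\mA\vu)$. The map $\cl L$ is real-bilinear, and
\begin{equation}
\label{eq:L}
\|\cl L_{\bs v}(\vy)\|\le\sqrt2\,\|\bs v\|_\infty\|\vy\|,\qquad \cl L_{\signc\vy}(\vy)=\frac{\|\vy\|_1}{\kappa\sqrt m}\,\bs e_1.
\end{equation}
Without noise, and if $\mA\vx\ne\bs0$, a positive multiple of $\vx$ therefore solves the linear system $\mA_\vz\vu=\bs e_1$. The algorithms of linear CS apply to this system once $\mA_\vz$ has the RIP. Our main result provides this property.

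\begin{theorem}[Uniform RIP for dependent rows]
\label{thm:main}
Let $\mPhi\in\bb C^{m\times n}$ be RIG and $\mA=\mPhi/\sqrt m$. Given a cone $\cl K\subset\bb R^n$, a set $\cl X\subset\Sn$ and $0<\delta<1$, let $\cl T:=\cl X\cup(\cl K\cap\Sn)$. If
\begin{equation}
\label{eq:sample}
m\ge C\delta^{-8}\gamma^2_\mPhi(\cl T),
\end{equation}
then the following holds with probability at least $1-C\exp(-c\delta^4m/d^2_\mPhi(\cl T))$. For every $\vx\in\cl X$ and every $\vz$ of the form \eqref{eq:model} with $\|\vxi\|\le c\delta^2$ and $\|\veps\|_\infty\le c\delta$, the matrix $\mA_\vz$ satisfies the RIP$(\cl K,\delta)$.
\end{theorem}

For i.i.d.\ entries and a fixed $\delta$, condition \eqref{eq:sample} holds once $m$ exceeds a multiple of $1+w^2(\cl X)+w^2(\cl K\cap\Sn)$. We then obtain the RIP of~\cite[Thms~3.3 and~4.3]{JF}, where $\cl X$ is a single point, and its uniform version in~\cite{CNS}. For a partial Gaussian circulant matrix with any set of rows, $\cl K=\Sigma^n_s$ and $\cl X=\cl S_s$, Lemma~\ref{lem:entropy} shows that $m\ge C\delta^{-8}s\log^2(2s)\log^2n$ is enough. When the rows are random, the large power of $1/\delta$ can be moved from $m$ to $n$.

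\begin{theorem}
\label{thm:delta2}
In the random row model, let $0<\delta<1$, $n\ge C\delta^{-8}s\log^4n$ and
\[
\bar m\ge C\delta^{-2}s\log^2(2s)\log^2n.
\]
With probability at least $1-1/n$, the matrix $\mA_{\signc(\mA\vx)}$ satisfies the RIP$(\Sigma^n_s,\delta)$ for all $\vx\in\cl S_s$.
\end{theorem}

No such statement holds for partial Fourier matrices. The obstruction is the classical invariance of the Fourier phase under zero-phase filters~\cite{HLO}.

\begin{proposition}
\label{prop:fourier}
Let $\mA$ be a multiple of any selection of rows of the $n\times n$ Fourier matrix $\bs F$, and let $s<n/2$. For every $\vx\in\cl S_s$ and $\vz=\signc(\mA\vx)$, the kernel of $\mA_\vz$ contains a non-zero $3s$-sparse vector. Hence the RIP$(\Sigma^n_{3s},\delta)$ fails for all $\delta<1$.
\end{proposition}

\begin{proof}
Let $x'_j:=x_{j-1}+x_{j+1}$, with indices modulo $n$. Since $s<n/2$, the vector $\vx$ has two consecutive zeros. A relation $\vx'=\lambda\vx$ would then force $\vx=\bs0$ by recursion, so $\vx$ and $\vx'$ span a plane, which is contained in $\Sigma^n_{3s}$. As $(\bs F\vx')_k=2\cos(2\pi k/n)(\bs F\vx)_k$, all the numbers $z_k^*(\mA\vu)_k$ are real for $\vu$ in this plane. Thus $\mA_\vz$ maps the plane into the line $\bb R\bs e_1$.
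\end{proof}

Thm~\ref{thm:main} follows from a general fact: the pairs $((\mPhi\vx)_i,(\mPhi\vu)_i)$, $i\in[m]$, have a nearly Gaussian empirical distribution for all $\vx,\vu\in\cl T$ at once. For a function $f$ on $\bb C^2$, vectors $\bs a,\bs b$ of any common length $l$, and $\rho\in[-1,1]$, write
\[
\Av f(\bs a,\bs b):=\frac1l\sum_{i=1}^lf(a_i,b_i),\qquad
\Ex_\rho f:=\bb Ef\big(\zeta,\ \rho\zeta+\sqrt{1-\rho^2}\,\zeta'\big),
\]
with $\zeta,\zeta'$ i.i.d.\ $\cl N_{\bb C}(0,2)$.

\begin{theorem}[Uniform non-linear averaging]
\label{thm:average}
Let $\mPhi\in\bb C^{m\times n}$ be RIG and $\cl T\subset\Sn$. Let $f:\bb C^2\simeq\bb R^4\to\bb R$ be twice continuously differentiable, with $\|\nabla f\|\le L_1$ and $\|\nabla^2f\|\le L_2$ everywhere. Given $0<\nu\le1/2$ and $t\ge1$, with probability at least $1-C\nu^{-1}e^{-t^2}$,
\[
\sup_{\vx,\vu\in\cl T}\big|\Av f(\mPhi\vx,\mPhi\vu)-\Ex_{\scp{\vx}{\vu}}f\big|\le C(L_1+L_2)\nu+\frac{CL_1}{\sqrt m}\Big(\frac{\gamma_\mPhi(\cl T)}{\nu}+t\,d_\mPhi(\cl T)\Big).
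\]
\end{theorem}

This theorem also gives information on the real part $\mPhi^\Re$, which in the second example of Sec.~\ref{sec:prelim} is the usual real partial Gaussian circulant matrix.

\begin{corollary}[$(\ell_1,\ell_2)$-RIP]
\label{cor:l1}
Let $0<\delta<1$. The bound $\big|\frac\kappa m\|\mPhi^\Re\vu\|_1-1\big|\le\delta$ holds
\begin{enumerate}
\item[(i)] for all $\vu\in\cl T$, with the probability given in Thm~\ref{thm:main}, if $\mPhi$ is RIG and \eqref{eq:sample} holds;
\item[(ii)] for all $\vu\in\cl B_s$, with probability at least $1-Ce^{-c\delta^4n/s}-Ce^{-c\delta^2\sqrt{\bar m}}$, in the random row model with $n\ge C\delta^{-8}s\log^4n$ and $\bar m\ge C\delta^{-2}s\log(en/s)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The $(\ell_1,\ell_2)$-RIP of~\cite{DJR} requires random rows and $s\le C\sqrt{n/\log n}$; its authors expected the second restriction to be an artefact of the proof. Part (i) needs neither. Part (ii), applied with $16s$ and $\delta=1/2$, gives $\|\mPhi^\Re\vu\|\ge c\sqrt m$ on $\cl B_{16s}$, which implies the robust null space property of order $s$~\cite[Sec.~2.1]{MRW}. For a Gaussian generator, the additional logarithmic factors in~\cite[Thm~1.1]{MRW} are therefore unnecessary in the range $s\le cn/\log^4n$ considered there.
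\end{remark}

\section{Robust and Stable Recovery of Sparse Directions}
\label{sec:recovery}

Given the observations \eqref{eq:model} and a noise level $\tau\ge0$, we use the estimator of~\cite{JF,CNS},
\begin{equation}
\label{eq:decoder}
\hat\vx\in\argmin_{\vu\in\bb R^n}\big\{\|\vu\|_1:\ \|\mA_\vz\vu-\bs e_1\|\le5\tau\big\},\qquad \vx^\sharp:=\hat\vx/\|\hat\vx\|.
\end{equation}
If the program is infeasible or $\hat\vx=\bs0$, we let $\vx^\sharp$ be any unit vector. For a partial circulant matrix, $\mA_\vz$ and its transpose can be applied in $O(n\log n)$ operations.

\begin{theorem}[Arbitrary rows]
\label{thm:recovery}
Let $\mPhi\in\bb C^{m\times n}$ be RIG, $\mA=\mPhi/\sqrt m$, and
\[
n\ge m\ge C\mu^2s\log^2(2s)\log^2n.
\]
With probability at least $1-C\exp(-cm/(\mu^2s))$, for all $\vx\in\Sn$, all $\tau\ge0$ and all perturbations with $\|\vxi\|\le\tau$ and $\|\veps\|_\infty\le\tau$,
\[
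\|\vx^\sharp-\vx\|\le C(\sigma_s(\vx)+\tau).
\]
\end{theorem}

In particular, a single draw of any of the matrices of Sec.~\ref{sec:prelim} recovers every $s$-sparse direction exactly from noiseless phases. With random rows we can do without the upper bound in the RIP, and reach the optimal number of measurements.

\begin{theorem}[Random rows]
\label{thm:optimal}
In the random row model, let $n\ge Cs\log^4n$ and
\[
\bar m\ge Cs\log(en/s).
\]
With probability at least $1-Ce^{-cn/s}-Ce^{-c\sqrt{\bar m}}$, for all $\vx\in\Sn$, all $\tau\ge0$ and all perturbations with $\|\vxi\|\le\tau$ and $\veps=\bs0$,
\[
\|\vx^\sharp-\vx\|\le2\sigma_s(\vx)+C\tau.
\]
\end{theorem}

\section{Proofs}
\label{sec:proofs}

We first prove Thm~\ref{thm:average}, then deduce the results for arbitrary rows, and finally treat random rows. Below, $\varsigma_i$ and $\varsigma_{ik}$ denote independent random signs.

\subsection{Auxiliary lemmata}
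\label{sec:aux}

We will often use Gaussian concentration~\cite[Thm~5.6]{BLM}: if $F:\bb R^N\to\bb R$ is $L$-Lipschitz and $r>0$, then
\begin{equation}
\label{eq:gauss}
\bb P\big(|F(\vg)-\bb EF(\vg)|>rL\big)\le2e^{-r^2/2}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
The bound on the radii follows from $\|\vu\|_\mPhi\le\mu\|\vu\|_1$. For the covering numbers in $\|\cdot\|_\mPhi$ we use Maurey's method. Any $\vu\in\cl B_s$ is the mean of a random vector with values in $\{\bs0\}\cup\{\pm\sqrt s\,\bs e_j:j\in[n]\}$. Let $\bs v_1,\dots,\bs v_k$ be independent copies of this vector. Fixed $p\times q$ matrices $\bs B_l$ satisfy $\bb E\|\sum_l\varsigma_l\bs B_l\|\le(2\log(p+q)\sum_l\|\bs B_l\|^2)^{1/2}$~\cite[Thm~4.1.1]{Tropp}. Since $2m+N\le4n^2$, symmetrization gives
\[
\bb E\Big\|\vu-\frac1k\sum_l\bs v_l\Big\|_\mPhi\le\frac2k\,\bb E\Big\|\sum_l\varsigma_l\mV_{\bs v_l}\Big\|\le C\mu\sqrt{\frac{s\log n}k}.
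\]
The empirical mean takes at most $(2n+1)^k$ values. Hence $\log N(\cl B_s,r)\le C\mu^2r^{-2}s\log^2n$ for $r\le\mu\sqrt s$, and one ball suffices for larger $r$. Volume comparison for $\ell_1$-balls also gives
\[
\log N(\cl S_s,r)\le s\log n+s\log(1+2\mu\sqrt s/r),\qquad \log N(\cl B_s,r)\le n\log(1+2\mu\sqrt s/r).
\]
In the integral of \eqref{eq:gamma-bounds}, use these two bounds for $r\le\mu$ and $r\le\mu\sqrt{s/n}$, respectively. Each contributes at most $C\mu\sqrt{s\log n}$. By Maurey's bound, the larger values of $r$ contribute at most $C\mu\sqrt s\log n\log s$ for $\cl S_s$ and $C\mu\sqrt s\log^2n$ for $\cl B_s$.
\end{proof}

The next lemma is deterministic. Up to a remainder with small Frobenius norm, it writes each matrix of a family as a sum of pieces with orthogonal row spaces. Pieces with a large operator norm are shared by many members of the family.

\begin{lemma}[Orthogonal splitting]
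\label{lem:split}
Let $\cl V$ be a finite set of real matrices of the same size. Let $\cl A_{k_0},\dots,\cl A_K$ be nested partitions of $\cl V$, the last one into singletons, and let $0<\nu\le1/2$. Every $\mV\in\cl V$ can be written as
\[
\mV=\mW+\mR,\qquad \mW=\sum_{k=k_0}^K\mW_k,\qquad \mR=\sum_{k=k_0+1}^K\mR_k,
\]
where $\mW_k$ and $\mR_k$ depend only on the cell of $\cl A_k$ containing $\mV$, and
\begin{enumerate}
\item[(a)] $\mW_k\mW_l^\top=\bs0$ for $k\ne l$;
\item[(b)] $\|\mW_{k_0}\|\le\max_{\mV'\in\cl V}\|\mV'\|$, and $\|\mW_k\|\le2\Delta_{k-1}(\mV)/\nu$ for $k>k_0$;
\item[(c)] $\|\mR_k\|\le\Delta_{k-1}(\mV)$ for $k>k_0$, and $\|\mR\|_F\le2\nu\|\mV\|_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one representative in each cell. Given $\mV$, let $\mV_k$ be the representative of its cell in $\cl A_k$, and write $\Delta_k=\Delta_k(\mV)$. Start from $\mP_{k_0-1}=\bs0$. For $k=k_0,\dots,K$, let $\mQ_k$ be the orthogonal projector onto the span of the right singular vectors of $\mV_k(\Id-\mP_{k-1})$ whose singular values are strictly larger than $\Delta_k/\nu$. These vectors lie in the range of $\Id-\mP_{k-1}$. Hence the $\mQ_k$ are mutually orthogonal, $\mP_k:=\mP_{k-1}+\mQ_k$ is an orthogonal projector, and
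\begin{equation}
\label{eq:threshold}
\|\mV_k(\Id-\mP_k)\|\le\Delta_k/\nu,\qquad \Delta_k^2\rank\mQ_k\le\nu^2\|\mV_k\mQ_k\|_F^2.
\end{equation}
Define
\[
\mW_k:=\mV_k\mQ_k,\qquad \mR_k:=(\mV_k-\mV_{k-1})\mP_{k-1}.
\]
As the partitions are nested, both depend only on the cell of $\mV$ in $\cl A_k$. We have $\mW_{k_0}=\mV_{k_0}\mP_{k_0}$ and $\mW_k+\mR_k=\mV_k\mP_k-\mV_{k-1}\mP_{k-1}$ for $k>k_0$, so $\mW+\mR=\mV_K\mP_K$. This equals $\mV$ by \eqref{eq:threshold}, because $\mV_K=\mV$ and $\Delta_K=0$.

Property (a) holds since $\mQ_k\mQ_l=\bs0$. The matrices $\mV_k$ and $\mV_{k-1}$ lie in the same cell of $\cl A_{k-1}$, which gives $\|\mR_k\|\le\Delta_{k-1}$ and
\[
\|\mW_k\|\le\|\mV_k(\Id-\mP_{k-1})\|\le\Delta_{k-1}+\|\mV_{k-1}(\Id-\mP_{k-1})\|\le2\Delta_{k-1}/\nu.
\]
Finally, $\mV=\sum_k\mV\mQ_k$ gives $\mR=\sum_k(\mV-\mV_k)\mQ_k$. By orthogonality and \eqref{eq:threshold},
\[
\|\mR\|_F^2=\sum_k\|(\mV-\mV_k)\mQ_k\|_F^2\le\sum_k\Delta_k^2\rank\mQ_k\le\nu^2\sum_k\|\mW_k\|_F^2=\nu^2\|\mW\|_F^2.
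\]
Thus $\|\mR\|_F\le\nu(\|\mV\|_F+\|\mR\|_F)$, and (c) follows from $\nu\le1/2$.
\end{proof}

\subsection{Proof of Thm~\ref{thm:average}}

Write $\gamma=\gamma_\mPhi(\cl T)$ and $d=d_\mPhi(\cl T)$.

\paragraph*{Step 1: reductions.} To each pair $(\vx,\vu)\in\cl T^2$ we associate the matrix $\mV\in\bb R^{4m\times N}$ whose $i$-th block of four rows is defined by $\mV^{(i)}\vg=((\mPhi\vx)_i,(\mPhi\vu)_i)$. We use the same block notation for all matrices of this size. Since the rows of $\mPhi$ are standard,
\[
\mV^{(i)}\mV^{(i)\top}=\mG_\rho:=\begin{pmatrix}\Id_2&\rho\,\Id_2\\ \rho\,\Id_2&\Id_2\end{pmatrix},\qquad \rho=\scp{\vx}{\vu},
\]
for every $i$. Moreover $\|\mV\|_F=2\sqrt m$, $\|\mV\|\le2d$, and $\|\mV-\mV'\|\le\|\vx-\vx'\|_\mPhi+\|\vu-\vu'\|_\mPhi$.

Split $[-1,1]$ into at most $C/\nu$ intervals of length at most $\nu$. By a union bound, it suffices to treat the pairs with $\rho$ in one of them, with failure probability $Ce^{-t^2}$. Fix $\rho_0$ in this interval and set $\mG:=\mG_{\rho_0}$, so that $\|\mG_\rho-\mG\|\le\nu$. By continuity and monotone convergence, we may also restrict to a finite set $\cl V$ of the corresponding matrices, provided that our constants do not depend on it.

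Take a nearly optimal admissible sequence for $(\cl T,\|\cdot\|_\mPhi)$. The products of two of its cells of level $k-1$ induce a partition $\cl A_k$ of $\cl V$ into at most $2^{2^k}$ cells. With $\cl A_0=\{\cl V\}$, we get an admissible sequence such that
\begin{equation}
\label{eq:chain}
\sum_{k\ge0}2^{k/2}\Delta_k(\mV)\le C\gamma,\quad\forall\mV\in\cl V.
\end{equation}
Let $k_0\ge0$ be the least integer with $2^{k_0}\ge t^2$, so that $t\le2^{k_0/2}\le\sqrt2\,t$. Choose $K>k_0$ with $2^{2^K}\ge|\cl V|$, and replace $\cl A_k$ by the partition into singletons for $k\ge K$. This preserves \eqref{eq:chain}. We apply Lemma~\ref{lem:split} to $\cl A_{k_0},\dots,\cl A_K$.

\paragraph*{Step 2: the remainder.} Let $\cl R$ be the set of all the remainders $\mR$. By (c) and \eqref{eq:chain},
\[
\|\mR\|_F\le4\nu\sqrt m,\qquad \|\mR\|\le\sum_{k\ge k_0}\Delta_k(\mV)\le C\gamma/t.
\]
Let $\cl R_k$ be the set of partial sums $\sum_{k_0<l\le\min(k,K)}\mR_l$, so that $\cl R_k=\{\bs0\}$ for $k\le k_0$. Then $|\cl R_k|\le|\cl A_k|$ and $\dist(\mR,\cl R_k)\le\sum_{l\ge k}\Delta_l(\mV)$. Exchanging the sums in the second bound of \eqref{eq:gamma-bounds} gives $\gamma_2(\cl R)\le C\gamma$. By Thm~\ref{thm:kmr}, with probability at least $1-2e^{-t^2}$ we have $\|\mR\vg\|\le C(\nu\sqrt m+\gamma)$ on $\cl R$. On this event, for all $\mV\in\cl V$,
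\begin{equation}
\label{eq:remainder}
\Big|\sum_if(\mV^{(i)}\vg)-\sum_if(\mW^{(i)}\vg)\Big|\le L_1\sqrt m\,\|\mR\vg\|\le CL_1(\nu m+\gamma\sqrt m).
\end{equation}

\paragraph*{Step 3: an approximate martingale.} For a $4\times4$ matrix $\mS\succeq0$, let $f_\mS(\vy):=\bb Ef(\vy+\mS^{1/2}\bs h)$, with $\bs h$ standard Gaussian in $\bb R^4$. The function $f_\mS$ obeys the same derivative bounds as $f$, and $(f_\mS)_{\mS'}=f_{\mS+\mS'}$. A second-order Taylor expansion gives
\begin{equation}
\label{eq:heat}
|f_{\mS+\mS'}(\vy)-f_\mS(\vy)|\le\tfrac12L_2\tr\mS'\le2L_2\|\mS'\|,\qquad \mS,\mS'\succeq0.
\end{equation}

We now reveal the vectors $\mW_k\vg$ one at a time. The covariance of the part not yet revealed depends on the fine cells of $\mV$, which are too numerous for a union bound. We replace it by a substitute that depends only on the current cell. This is possible because the total covariance of each block is close to $\mG$ on average. For $k_0-1\le k\le K$ and $i\in[m]$, set
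\[
\vy_{k,i}:=\sum_{l=k_0}^k\mW_l^{(i)}\vg,\qquad \mC_{k,i}:=\sum_{l=k_0}^k\mW_l^{(i)}\mW_l^{(i)\top},\qquad
\lambda_{k,i}:=\max\{0,\lambda_{\max}(\mC_{k,i}-\mG)\},
\]
where $\lambda_{\max}$ is the largest eigenvalue, and
\[
\mS_{k,i}:=\mG+\lambda_{k,i}\Id_4-\mC_{k,i}\succeq0,\qquad X_k:=\sum_{i=1}^mf_{\mS_{k,i}}(\vy_{k,i}).
\]
The numbers $\lambda_{k,i}$ are non-decreasing in $k$, with $\lambda_{k_0-1,i}=0$, and $X_{k_0-1}=mf_\mG(\bs0)$.

By (a), the Gaussian vectors $\mW_k\vg$ attached to a given $\mV$ are independent. For $k\ge k_0$, the conditional expectation of $X_k$ given $(\mW_l\vg)_{l<k}$ is therefore
\begin{equation}
\label{eq:cond}
\bar X_k=\sum_{i=1}^mf_{\mS_{k-1,i}+(\lambda_{k,i}-\lambda_{k-1,i})\Id_4}(\vy_{k-1,i}).
\end{equation}
Under this conditioning, $X_k$ is distributed as $\sum_if_{\mS_{k,i}}(\vy_{k-1,i}+\mW_k^{(i)}\vg')$, with $\vg'$ an independent copy of $\vg$. This function of $\vg'$ is $L_1\sqrt m\|\mW_k\|$-Lipschitz, so \eqref{eq:gauss} gives
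\[
\bb P\big(|X_k-\bar X_k|>2^{k/2+1}L_1\sqrt m\,\|\mW_k\|\big)\le2\exp(-2^{k+1}).
\]
This event depends on $\mV$ only through its cell in $\cl A_k$. The union of these events over all levels and cells has probability at most $\sum_{k\ge k_0}2^{2^k}\cdot2\exp(-2^{k+1})\le Ce^{-t^2}$. Outside this union, (b) and \eqref{eq:chain} give, for all $\mV\in\cl V$,
\begin{equation}
\label{eq:fluct}
\sum_{k=k_0}^K|X_k-\bar X_k|\le CL_1\sqrt m\,(td+\gamma/\nu).
\end{equation}

\paragraph*{Step 4: the drift and the end points.} Let $\beta_i:=\|\mC_{K,i}-\mG\|$. By (a), $\mC_{K,i}=\mW^{(i)}\mW^{(i)\top}$. Since $\mW=\mV-\mR$, we have $\beta_i\le\nu+2\|\mV^{(i)}\|_F\|\mR^{(i)}\|_F+\|\mR^{(i)}\|_F^2$, and by Cauchy--Schwarz,
\[
\sum_i\beta_i\le\nu m+2\|\mV\|_F\|\mR\|_F+\|\mR\|_F^2\le25\nu m.
\]
Also $\lambda_{K,i}\le\beta_i$ and $\|\mS_{K,i}\|\le2\beta_i$. Apply \eqref{eq:heat} to \eqref{eq:cond} and to $X_K$. The increments of $\lambda_{k,i}$ telescope, so
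\begin{equation}
\label{eq:drift}
\sum_{k=k_0}^K|\bar X_k-X_{k-1}|+\Big|X_K-\sum_if(\mW^{(i)}\vg)\Big|\le2L_2\sum_i\big(\lambda_{K,i}+\|\mS_{K,i}\|\big)\le CL_2\nu m.
\end{equation}
Lastly, $\Ex_\rho f=f_{\mG_\rho}(\bs0)$. Comparing both $\mG$ and $\mG_\rho$ with $\mG+\nu\Id_4$ in \eqref{eq:heat} yields $|X_{k_0-1}-m\Ex_\rho f|\le6L_2\nu m$. We add this bound to \eqref{eq:remainder}, \eqref{eq:fluct} and \eqref{eq:drift}, and divide by $m$. \qed

\subsection{Proof of Thm~\ref{thm:main}}

The phase is singular at the origin. As in~\cite{CN,CNS}, we set aside the measurements of small modulus, here with a smooth cutoff. Fix a smooth function $\phi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Given $0<\eta\le1/3$ and $\ell:=\log(1/\eta)$, define on $\bb C^2$
\[
q(a,b):=(\signc a)^*\,b,\qquad \chi(a,b):=\phi\Big(\frac{|a|}{\sqrt\eta}\Big)\Big(1-\phi\Big(\frac{|b|}{2\sqrt\ell}\Big)\Big),
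\]
and the six smooth functions
\begin{gather*}
f_1=\chi\,\Re q,\qquad f_2=\chi\,\Im q,\qquad f_3=\chi\,(\Re q)^2,\qquad f_4=\chi\,(\Im q)^2,\\
f_5=\chi,\qquad f_6=(1-\chi)\sqrt{1+|b|^2}.
\end{gather*}
On the support of $\chi$ we have $|a|\ge\sqrt\eta$ and $|b|\le4\sqrt\ell$, and the derivatives of order $j\le2$ of $\chi$ and of $\signc a$ are bounded there by $C\eta^{-j/2}$. The function $\sqrt{1+|b|^2}$ has bounded first and second derivatives. Hence, for an absolute constant $C_0\ge1$, all six functions satisfy
\begin{equation}
\label{eq:tame}
\|\nabla f\|\le L_1:=C_0\ell\,\eta^{-1/2},\qquad \|\nabla^2f\|\le L_2:=C_0\ell\,\eta^{-1}.
\end{equation}

\begin{lemma}
\label{lem:tame}
Let $\mPhi$ be RIG, let $f$ satisfy \eqref{eq:tame}, and let $m\ge C\eta^{-8}\gamma_\mPhi^2(\cl T)$. With probability at least $1-C\exp(-c\eta^4m/d_\mPhi^2(\cl T))$, we have $|\Av f(\mPhi\vx,\mPhi\vu)-\Ex_{\scp{\vx}{\vu}}f|\le\eta$ for all $\vx,\vu\in\cl T$.
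\end{lemma}

\begin{proof}
With $\gamma$ and $d$ as above, apply Thm~\ref{thm:average} with $\nu=c'\eta^2/\ell$ and $t^2=c'\eta^4m/d^2+\log(e/\nu)$. The failure probability is as stated. Since $d\le\gamma$ and $\sqrt{\log(e/\nu)}\le1/\nu$, the deviation is at most
\[
Cc'\eta+C\sqrt{c'}\,\ell\,\eta^{3/2}+\frac{C\ell^2\gamma}{c'\eta^{5/2}\sqrt m}.
\]
The quantity $\ell^2\eta^{1/2}$ is bounded. This sum is thus at most $\eta$ if we first take $c'$ small enough, and then the constant in the condition on $m$ large enough.
\end{proof}

The next lemma is deterministic.

\begin{lemma}
\label{lem:det}
Let $\vu\in\Sn$, $\rho\in[-1,1]$, $\bs a\in\bb C^m$, $\vz_0=\signc\bs a$ and $\bs b=\sqrt m\,\mA\vu$. Assume that $|\Av f_j(\bs a,\bs b)-\Ex_\rho f_j|\le3\eta$ for $j\le5$. Assume also that this bound holds for $j=6$, or that $\|\mA\vu\|^2\le2+\eta$. Then
\[
\Big|\frac{\scp{\vz_0}{\mA\vu}}{\kappa\sqrt m}-\rho\Big|\le C\eta,\qquad 1-C\eta\le\|\mA_{\vz_0}\vu\|^2\le\|\mA\vu\|^2-1+C\eta.
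\]
\end{lemma}

\begin{proof}
Under $\Ex_\rho$, the variable $q$ is distributed as $\rho|\zeta|+\sqrt{1-\rho^2}\,\zeta'$, so that
\[
\Ex_\rho q=\kappa\rho,\qquad \Ex_\rho(\Re q)^2=1+\rho^2,\qquad \Ex_\rho(\Im q)^2=1-\rho^2.
\]
The function $1-\chi$ vanishes unless $|a|^2\le4\eta$ or $|b|^2\ge4\ell$. Both $|a|^2$ and $|b|^2$ are exponential with mean $2$, and the conditional mean of $|b|^2$ given $a$ is at most $|a|^2+2$. Therefore
\[
\Ex_\rho\big[(1-\chi)(1+|b|^2)\big]\le2\eta(3+4\eta)+(3+4\ell)\eta^2\le C\eta.
\]
It follows that $\Ex_\rho f_6\le C\eta$. It also follows, omitting the argument $(\bs a,\bs b)$, that $\Av f_1,\dots,\Av f_5$ are within $C\eta$ of $\kappa\rho$, $0$, $1+\rho^2$, $1-\rho^2$ and $1$, respectively.

Let $D:=\Av[(1-\chi)|b|]$. We have both $D\le\Av f_6$ and
\[
D\le\Av\big[(1-\chi)(1+|b|^2)\big]=1+\|\mA\vu\|^2-\Av(f_3+f_4+f_5).
\]
So $D\le C\eta$ under either of the two assumptions. As $|\Av q-\Av(\chi q)|\le D$, we get $|\Av q-\kappa\rho|\le C\eta$. This is the first claim, since $\Av q=\scp{\vz_0}{\mA\vu}/\sqrt m$. The second follows from
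\[
\|\mA_{\vz_0}\vu\|^2=\kappa^{-2}|\Av q|^2+\Av(\Im q)^2,\qquad \Av f_4\le\Av(\Im q)^2\le\|\mA\vu\|^2-\Av f_3.\qedhere
\]
\end{proof}

We can now prove Thm~\ref{thm:main}. Let $\eta$ be a small constant multiple of $\delta$. Under \eqref{eq:sample}, and with the stated probability, \eqref{eq:linear-rip} holds together with the conclusion of Lemma~\ref{lem:tame} for $f_1,\dots,f_5$. Take $\vx\in\cl X$, $\vu\in\cl K\cap\Sn$, and $\bs a=\mPhi\vx+\sqrt m\,\vxi$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:presign}
|\Av f_j(\bs a,\mPhi\vu)-\Av f_j(\mPhi\vx,\mPhi\vu)|\le L_1\|\vxi\|\le\eta\quad\text{if }\|\vxi\|\le c\eta^2.
\end{equation}
Lemma~\ref{lem:det}, with $\rho=\scp{\vx}{\vu}$, and \eqref{eq:linear-rip} then give $|\|\mA_{\vz_0}\vu\|^2-1|\le C\eta$ for $\vz_0=\signc(\mA\vx+\vxi)$. Finally $\mA_\vz=\mA_{\vz_0}+\mA_\veps$, and $\|\mA_\veps\vu\|\le\sqrt6\,\|\veps\|_\infty$ by \eqref{eq:L} and \eqref{eq:linear-rip}. Hence $|\|\mA_\vz\vu\|^2-1|\le C(\eta+\|\veps\|_\infty)\le\delta$. \qed

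\subsection{Proof of Thm~\ref{thm:recovery}}
\label{sec:proof-recovery}

Set $\vy=\mA\vx+\vxi$, $\vz_0=\signc\vy$ and $\omega=\|\vy\|_1/(\kappa\sqrt m)$. If $\omega>0$, the rescaled signal $\vx^\star:=\vx/\omega$ satisfies, by \eqref{eq:L},
\begin{equation}
\label{eq:residual}
\mA_\vz\vx^\star-\bs e_1=\omega^{-1}\big(\cl L_\veps(\mA\vx)-\cl L_{\vz_0}(\vxi)\big).
\end{equation}
Whenever $\hat\vx$ exists, the triangle inequality also gives
\begin{equation}
\label{eq:normalize}
\|\vx^\sharp-\vx\|\le2\omega\|\hat\vx-\vx^\star\|,
\end{equation}
and this remains true if $\hat\vx=\bs0$.

By Lemma~\ref{lem:entropy}, with the stated probability, the conclusion of Thm~\ref{thm:main} holds for $\cl K=\Sigma^n_{2s}$, $\cl X=\cl S_{2s}$ and $\delta=1/3$, and \eqref{eq:linear-rip} holds on $\cl S_{2s}$ with $\eta=1/3$. Let $\sigma=\sigma_s(\vx)$. Since $\|\vx^\sharp-\vx\|\le2$, we may assume that $\sigma+\tau\le c_1$ for a small absolute constant $c_1$.

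Split $\vx$ into blocks $\vx^1,\vx^2,\dots$ of $s$ entries, in order of decreasing magnitude. Then $\sum_{j\ge3}\|\vx^j\|\le\sum_{j\ge2}\|\vx^j\|_1/\sqrt s=\sigma$. Let $\vx'\in\cl S_{2s}$ be the normalization of $\vx^1+\vx^2$, which is within distance $\sigma$ of $\vx^1+\vx^2$. As $\|\mA\vu\|\le2\|\vu\|$ on $\Sigma^n_{2s}$, we get $\|\mA(\vx-\vx')\|\le4\sigma$. In other words,
\[
\vy=\mA\vx'+\vxi',\qquad\|\vxi'\|\le4\sigma+\tau\le4c_1.
\]
For $c_1$ small enough, Thm~\ref{thm:main} shows that both $\mA_\vz$ and $\mA_{\vz_0}$ satisfy the RIP$(\Sigma^n_{2s},1/3)$. Moreover $\|\mA\vx\|\le\sqrt{7/3}+4c_1\le1.6$. The number $\omega=\|\cl L_{\vz_0}(\vy)\|$ is within $\sqrt2\|\vxi'\|$ of $\|\mA_{\vz_0}\vx'\|\in[\sqrt{2/3},\sqrt{4/3}]$, so $\omega\in[0.8,1.2]$. By \eqref{eq:L}, the norm of \eqref{eq:residual} is at most $\sqrt2\,(1.6+1)\tau/0.8\le5\tau$. Thus $\vx^\star$ is feasible in \eqref{eq:decoder}, and \eqref{eq:bpdn} and \eqref{eq:normalize} conclude the proof. \qed

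\subsection{Proofs for the random row model}

Following~\cite{MRW,DJR}, we treat the complete matrix $\mPsi$ and the selection of its rows separately. Lemma~\ref{lem:tame} handles the former, and the next lemma the latter. Let $\theta_i\in\{0,1\}$ be the selectors, with mean $p=\bar m/n$. Given $f$, $\vx$ and $\vu$, write $F_i:=f((\mPsi\vx)_i,(\mPsi\vu)_i)$. Then
\begin{equation}
\label{eq:select}
\Av f(\mPhi\vx,\mPhi\vu)-\Av f(\mPsi\vx,\mPsi\vu)=\frac1m\sum_{i=1}^n(\theta_i-p)F_i+\Big(\frac{\bar m}m-1\Big)\frac1n\sum_{i=1}^nF_i.
\end{equation}

We need two classical inequalities. The first is the vector contraction inequality~\cite{Maurer}: if $f:\bb R^4\to\bb R$ is $1$-Lipschitz and $(\vy_i)_i$ ranges over a bounded set of finite sequences in $\bb R^4$, then
\[
\bb E\sup\sum_i\varsigma_if(\vy_i)\le\sqrt2\,\bb E\sup\sum_{i,k}\varsigma_{ik}(\vy_i)_k.
\]
The second is Talagrand's inequality~\cite{Massart}. Let $Z=\sup_a|\sum_iY_{i,a}|$, where the separable processes $(Y_{i,a})_a$ are independent and centered, $|Y_{i,a}|\le B$, and $\sum_i\bb EY_{i,a}^2\le v$ for all $a$. Then $Z\le C(\bb EZ+\sqrt{vr}+Br)$ with probability at least $1-e^{-r}$.

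\begin{lemma}
\label{lem:select}
Let $f:\bb C^2\to\bb R$ be $L$-Lipschitz, $0<\beta<1$, $n\ge Cs\log^4n$ and $\bar m\ge C\beta^{-2}s\log(en/s)$. With probability at least $1-Ce^{-cn/s}-Ce^{-c\beta^2\sqrt{\bar m}}$, the modulus of \eqref{eq:select} is at most $\beta L$ for all $\vx,\vu\in\cl B_s$.
\end{lemma}

\begin{proof}
We may assume that $L=1$ and $f(\bs0)=0$. After rescaling $\beta$, it is enough to obtain the bound $C\beta$. For $\vy\in\bb C^n$ let $|\vy|_s:=\sup_{\vu\in\cl B_s}|\sum_jy_ju_j|\le\|\vy\|$. For any $\lambda\ge0$ we have $|\vy|_s\le\lambda\sqrt s+(\sum_j(|y_j|-\lambda)_+^2)^{1/2}$. Suppose that the real and imaginary parts of each $y_j$ are centered Gaussian with variance at most $\alpha^2$, with arbitrary dependence. Then $\bb E(|y_j|-\lambda)_+^2\le C\alpha^2e^{-\lambda^2/(4\alpha^2)}$, and the choice $\lambda=2\alpha\sqrt{\log(en/s)}$ gives
\begin{equation}
\label{eq:top-s}
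\bb E|\vy|_s\le C\alpha\sqrt{s\log(en/s)}\le C\alpha\beta\sqrt{\bar m}.
\end{equation}

Let $\bs\psi_i$ be the rows of $\mPsi$. We claim that, outside an event of probability $Ce^{-cn/s}+Ce^{-c\beta^2\bar m}$,
\begin{equation}
\label{eq:three}
\sup_{\vu\in\cl B_s}\|\mPsi\vu\|^2\le3n,\qquad \max_i|\bs\psi_i|_s\le C\sqrt{\bar m},\qquad G:=\bb E_{\theta,\varsigma}\Big|\sum_i\varsigma_i\theta_i\bs\psi_i\Big|_s\le C\beta\bar m.
\end{equation}
The first bound follows from \eqref{eq:linear-rip} and Lemma~\ref{lem:entropy}. The second follows from \eqref{eq:top-s}, \eqref{eq:gauss} and a union bound, since $\bar m\ge\log n$. For the third, fix $\theta$ and $\varsigma$. As $\mu=1$, the real coordinates of $\sum_i\varsigma_i\theta_i\bs\psi_i$ have variance at most $m$, so \eqref{eq:top-s} and $\bb E\sqrt m\le\sqrt{\bar m}$ yield $\bb EG\le C\beta\bar m$. Moreover, $G$ is a seminorm of the standard Gaussian vector $\vg$ that generates $\mPsi$, and
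\[
G^2\le p\|\mPsi\|_F^2=p\sum_j\|\mV_{\bs e_j}\vg\|^2\le\bar m\|\vg\|^2.
\]
Hence $G$ is $\sqrt{\bar m}$-Lipschitz, and \eqref{eq:gauss} with $r=\beta\sqrt{\bar m}$ proves the claim.

Now fix $\mPsi$ satisfying \eqref{eq:three}, and let $Z:=\sup_{\vx,\vu\in\cl B_s}|\sum_i(\theta_i-p)F_i|$. By symmetrization, $\bb E_\theta Z\le2\,\bb E\sup|\sum_i\varsigma_i\theta_iF_i|$. Add the pair $(\bs0,\bs0)$ to the index set, so that the modulus can be removed at the cost of a factor $2$. The contraction inequality, applied for fixed $\theta$, then gives $\bb E_\theta Z\le CG$. Talagrand's inequality applies with $B=C\sqrt{\bar m}$ and $v=6\bar m$. With $r=\beta^2\sqrt{\bar m}$, it gives $Z\le C\beta\bar m$ with probability at least $1-e^{-r}$. Finally, $|m-\bar m|\le\beta\bar m/2$ with probability at least $1-2e^{-c\beta^2\bar m}$, and $|\frac1n\sum_iF_i|\le\sqrt6$. We insert these bounds in \eqref{eq:select}.
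\end{proof}

\begin{proof}[Proof of Thm~\ref{thm:optimal}]
Let $\eta$ be a small absolute constant. For each of $f_1,\dots,f_6$, apply Lemma~\ref{lem:tame} to $\mPsi$ and $\cl T=\cl B_{16s}$, as Lemma~\ref{lem:entropy} allows. Apply also Lemma~\ref{lem:select} with $16s$ and $\beta=\eta/L_1$. With the stated probability,
\[
|\Av f_j(\mPhi\vx,\mPhi\vu)-\Ex_{\scp{\vx}{\vu}}f_j|\le2\eta,\quad\forall\vx,\vu\in\cl B_{16s},\ j\le6.
\]
Since $\|\vx^\sharp-\vx\|\le2$, we may assume that $\sigma_s(\vx)\le1$ and $\tau\le c\eta^2$. Then $\|\vx\|_1\le2\sqrt s$, so $\vx\in\cl B_{16s}$. By \eqref{eq:presign} and Lemma~\ref{lem:det},
\[
\|\mA_\vz\vu\|^2\ge\tfrac12\quad\forall\vu\in\cl B_{16s},\qquad \Big|\frac{\scp{\vz}{\mA\vx}}{\kappa\sqrt m}-1\Big|\le0.1.
\]
In the notation of Sec.~\ref{sec:proof-recovery}, $\omega=\scp{\vz}{\mA\vx+\vxi}/(\kappa\sqrt m)\in[0.8,1.2]$, and $\vx^\star$ is feasible by \eqref{eq:residual}. Let $\bs h=\hat\vx-\vx^\star$, and let $J$ index the $s$ largest entries of $\vx$ in magnitude. The inequality $\|\hat\vx\|_1\le\|\vx^\star\|_1$ implies
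\[
\|\bs h\|_1\le2\|\bs h_J\|_1+2\|\vx^\star_{J^c}\|_1\le2\sqrt s\,\big(\|\bs h\|+\sigma_s(\vx)/\omega\big).
\]
If $\|\bs h\|_1>4\sqrt s\|\bs h\|$, this gives $\|\bs h\|\le\sigma_s(\vx)/\omega$. Otherwise $\bs h$ is a multiple of a vector of $\cl B_{16s}$, and $\|\bs h\|\le\sqrt2\|\mA_\vz\bs h\|\le10\sqrt2\,\tau$. In both cases \eqref{eq:normalize} gives the result.
\end{proof}

\begin{proof}[Proof of Thm~\ref{thm:delta2}]
Let $\eta$ be a small constant multiple of $\delta$. The assumptions ensure that $n$ is large and that $n\ge\eta^{-8}$; in particular $\ell\le\log n$. By Lemma~\ref{lem:entropy}, each of the following events fails with probability at most $Cn^{-2}$:
\begin{itemize}
\item the conclusion of Lemma~\ref{lem:tame} for $\mPsi$, $\cl S_s$ and $f_1,\dots,f_5$;
\item $\|\mPsi\vu\|^2\le3n$ on $\cl S_s$, by \eqref{eq:linear-rip};
\item $|m-\bar m|\le\eta\bar m/20$, by Chernoff's bound;
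\item $\|\mA\vu\|^2\le2+\eta$ on $\cl S_s$, by \eqref{eq:linear-rip} applied conditionally on the selectors.
\end{itemize}
Fix $\mPsi$ in the second event, and let $f=f_j$ with $j\le5$. Since $|f|\le\min(16\ell,1+|b|^2)$, for $\vx,\vu\in\cl S_s$ we have $\frac1n\sum_i|F_i|\le4$ and $p\sum_iF_i^2\le64\ell\bar m$. Bernstein's inequality gives
\[
\bb P_\theta\Big(\Big|\sum_i(\theta_i-p)F_i\Big|>\frac{\eta\bar m}4\Big)\le2\exp(-c\eta^2\bar m/\ell).
\]
Take an $n^{-2}$-net of the unit sphere of each coordinate subspace of dimension $s$. Together these nets have at most $(3n^3)^s$ points. As $\eta^2\bar m/\ell$ exceeds a large multiple of $s\log n$, the union bound over pairs of net points has probability at most $n^{-2}$. Outside this event, and on the third event above, \eqref{eq:select} has modulus at most $\eta/2$ on the net. Moving $\vx$ and $\vu$ to nearest net points in their coordinate subspaces changes each $F_i$ by at most $2L_1\sqrt{3n}\,n^{-2}\le\eta/4$. Hence \eqref{eq:select} has modulus at most $\eta$ for all $\vx,\vu\in\cl S_s$. With the first and fourth events, Lemma~\ref{lem:det} gives $|\|\mA_{\signc(\mA\vx)}\vu\|^2-1|\le C\eta\le\delta$.
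\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:l1}]
Let $\eta=\delta/6$ and $f(a,b)=(\eta^2+(\Re a)^2)^{1/2}$. This function is $1$-Lipschitz, satisfies \eqref{eq:tame}, and is uniformly within $\eta$ of $|\Re a|$, whose mean is $1/\kappa$. Part (i) follows from Lemma~\ref{lem:tame}. For part (ii), apply Lemma~\ref{lem:tame} to $\mPsi$ and $\cl B_s$, using Lemma~\ref{lem:entropy}, and then Lemma~\ref{lem:select} with $L=1$ and $\beta=\eta$. The total error is at most $4\kappa\eta\le\delta$.
\end{proof}

\section{Conclusion and Perspectives}
\label{sec:conclusion}

Exact recovery from phases does not require independent measurements. For a Gaussian matrix with standard rows, the chaining functional that controls the RIP of $\mA$ in~\cite{KMR} also controls the RIP of all the linearized matrices $\mA_\vz$. For random convolutions, the phases of any prescribed set of samples therefore suffice under the condition known from~\cite{KMR} for linear measurements, and the phases of randomly chosen samples suffice at the optimal rate.

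Three questions remain. First, we have not optimized the exponent in \eqref{eq:sample}, and we do not know whether $\delta^{-2}$, possibly with logarithmic factors, is enough for arbitrary rows. Second, Thm~\ref{thm:optimal} leaves out the range $s>cn/\log^4n$, as well as noise added after the phase is taken. Third, Gaussianity enters the proof of Thm~\ref{thm:average} through the independence of orthogonal projections. Generators of constant modulus, which are natural in radar, would need a different argument.

\end{document}
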